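\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zpq}{\mathbb Z_{p,q}}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
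\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Interpolating finite general linear groups in non-describing characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganapathy, Harman and Snowden recently found the universal property of Deligne's category $\Rep(S_t)$ in
characteristic $p\geq 3$. They asked whether their work can be adapted to $\Rep(GL_t(\F_q))$ when $p\nmid q$.
For every such $p$, including $p=2$, we show that this ultraproduct category depends only on a profinite parameter $t$.
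We then show that exact tensor functors from it to a pre-Tannakian category correspond to infinite \'etale
$\F_q$-vector spaces of dimension $t$.
We also obtain a periodicity theorem with explicit bounds for modular representations of $GL_n(\F_q)$,
and a double centralizer theorem.
As an application, $\Rep(GL_t(\F_q))$ fibers over a semisimple category when $t$ is an integer.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deligne~\cite{Del} discovered that the complex representation categories of the symmetric groups can be interpolated by
tensor categories $\Rep(S_t)$ with a complex parameter. Knop~\cite{Knop} did the same for many other families, among them
the groups $GL_n(\F_q)$. In characteristic $0$ the universal property of Knop's category for $GL_n(\F_q)$ was found by
Entova-Aizenbud and Heidersdorf~\cite{EAH}. For abelian envelopes of such categories see~\cite{HS1,FM}.

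\medskip

In characteristic $p$, Deligne proposed to interpolate by taking an ultraproduct of representation categories.
Harman~\cite{Har} proved Deligne's conjecture that for symmetric groups the result depends only on the $p$-adic limit $t$ of
the degrees. Recently Ganapathy, Harman and Snowden~\cite[Theorem A]{GHS} showed for $p\geq3$ that this category is
universal for (strictly) infinite \'etale algebras of $p$-adic dimension $t$. In~\cite[Section 1.8]{GHS} they ask whether
their work can be adapted to similar categories, and the example they name is $\Rep(GL_t(\F_q))$ with $p\nmid q$.
We prove the analogues of both theorems for this category.

\medskip

Here is the category in question. Let $e$ be the order of $q$ modulo $p$ and put $\Zpq:=\varprojlim_a \Z/ep^a\Z$.
Given $t\in\Zpq$, choose integers $n_i\to\infty$ that converge to $t$ in $\Zpq$, and choose a nonprincipal ultrafilter.
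In the ultraproduct of the categories of finite $\F_pGL_{n_i}(\F_q)$-modules, the algebras of functions on $\F_q^{n_i}$
define an object $\cC(\bV_t)$. Then $\Rep(GL_t(\F_q))$ is the full subcategory of subquotients of finite direct sums of
tensor powers of $\cC(\bV_t)$.

\medskip

The spectrum $\bV_t$ of $\cC(\bV_t)$ is an {\it \'etale $\F_q$-space}, i.e., an $\F_q$-vector space object in the opposite of
the category of \'etale algebras. In a pre-Tannakian category such a space $\bV$ has Grassmannians $\Gr_j(\bV)$, and we call
$\bV$ {\it infinite} if none of them is empty. Their categorical dimensions are the Gaussian binomial coefficients $\gb tj$
for a unique $t\in\Zpq$, which we call the {\it dimension} of $\bV$ (Lemma~\ref{lm:dimension}).
Our results are as follows.

\medskip

(1) {\it Universal property.} The main result is Theorem~\ref{thm:main}. The category $\Rep(GL_t(\F_q))$ depends only on $t$.
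For every pre-Tannakian category $\cT$ over an algebraically closed field of characteristic $p$,
evaluation at $\bV_t$ is an equivalence of groupoids
$$\left\{\begin{array}{c}\text{exact tensor functors}\\ \Rep(GL_t(\F_q))\to\cT\end{array}\right\}
\ \simeq\
\left\{\begin{array}{c}\text{infinite \'etale $\F_q$-spaces}\\ \text{of dimension $t$ in $\cT$}\end{array}\right\}.$$

\medskip

(2) {\it Periodicity.} Let $V=\F_q^n$ and let $\cR_d(n)$ be the category of subquotients of finite direct sums of the
permutation module $\F_p[V^d]$ of $GL_n(\F_q)$. If $ep^a>2d$ and $n\geq4d$, then up to equivalence $\cR_d(n)$ depends only
on $n$ modulo $ep^a$ (Theorem~\ref{thm:periodic}). There is no restriction to unipotent representations.

\medskip

(3) {\it Double centralizer.} For all $n$ and $d$, the module $\F_p[V^d]$ has the double centralizer property
(Corollary~\ref{cor:double}). The corresponding theorem for symmetric groups is due to Bowman, Doty and Martin~\cite{BDM}.

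\medskip

(4) {\it Semisimple targets.} For $t\in\Z$ there is an exact tensor functor from $\Rep(GL_t(\F_q))$ to a semisimple
pre-Tannakian category (Corollary~\ref{cor:semisimple}). Compare~\cite[Example 1.2]{GHS}.

\medskip

We note that~\cite{GHS} allows arbitrary rigid abelian targets, and also classifies the abelianizations of the category of
Young modules. We do not pursue the analogues of these two points.

\medskip

The proof in~\cite{GHS} passes through a highest weight category of polynomial functors. The evident substitute for
$GL_n(\F_q)$, the $q$-Schur algebra, sees only a quotient of the group algebra~\cite{BDK}, and this quotient is too small for
$\F_p[V^d]$. We filter the morphisms between a larger family of modules instead, combining straightening in the manner of
Akin, Buchsbaum and Weyman~\cite{ABW} with the integral description of Gelfand--Graev algebras~\cite{Helm,LS}.
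This gives an $\Ext^1$ vanishing in a functor category. We use it to compare an \'etale space directly with $\F_q^n$,
by constructing the low order marginals of a fictitious random isomorphism between the two. Such systems of marginals are
known as designs in proof complexity. For bijections of finite sets they were constructed by Beame and Riis~\cite{BR},
see also Ajtai's periodicity theorem~\cite{Ajtai}. As in~\cite{GHS}, a shift theorem of Nagpal carries exactness from finite
objects to \'etale ones.

\section{Harish-Chandra induction and \'etale spaces}\label{sec:back}

Throughout, $p\nmid q$ and $k$ is an algebraically closed field of characteristic $p$. We write $\F=\F_q$ and
$G_n=GL_n(\F)$. Modules for finite groups are finite dimensional and, unless we say otherwise, defined over $k$.
Tensor categories and tensor functors are symmetric. A tensor category is pre-Tannakian if it is rigid and abelian,
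its objects have finite length and $\End(\one)$ is the base field. A superscript $\,^*$ denotes the dual.

\medskip

We recall the parameter space~(\ref{subsec:gauss}), the representation theory that we
need~(\ref{subsec:hc}, \ref{subsec:vi}), \'etale algebras~(\ref{subsec:etale}) and two universal
categories~(\ref{subsec:knop}).

\subsection{Gaussian binomial coefficients}\label{subsec:gauss}

Let $\gb nj$ be the number of $j$-dimensional subspaces of $\F^n$, so that
$$\prod_{i=0}^{n-1}(1+q^ix)=\sum_j q^{j(j-1)/2}\gb nj x^j.$$
Modulo $p$, any $ep^a$ consecutive factors on the left have product $(1-(-x)^e)^{p^a}$. Hence for $j<ep^a$ the residue of
$\gb nj$ depends only on $n$ modulo $ep^a$. This defines $\gb tj\in\F_p$ for $t\in\Zpq$. The matrix
$(\gb nj)_{0\leq n,j<ep^a}$ is unitriangular, so the functions $t\mapsto\gb tj$ form a basis of the algebra of locally constant
functions $\Zpq\to k$. See Harman and Hopkins~\cite{HH} for a systematic study of such specializations.

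\subsection{The Harish-Chandra product}\label{subsec:hc}

References for this section are~\cite{BDK,HL,Zel}. We write $X\circ Y$ for Harish-Chandra induction of $X\boxtimes Y$ from
$G_a\times G_b$ to $G_{a+b}$, and $r_{a,b}$ for Harish-Chandra restriction. These functors are exact and biadjoint,
commute with duality and satisfy the Mackey formula. The product $\circ$ is associative and commutative up to natural
isomorphism.

\medskip

Let $1_n$ be the trivial $G_n$-module. Fix a nontrivial character $\psi:\F\to k^\times$. The Gelfand--Graev module $\Gamma_n$
is induced from the character $u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group $U_n$. It is projective and
self-dual, and $r_{a,b}\Gamma_{a+b}\simeq\Gamma_a\boxtimes\Gamma_b$. For finite sequences $\mu,\alpha$ of non-negative
integers put
$$M^\mu:=1_{\mu_1}\circ1_{\mu_2}\circ\cdots,\qquad \Gamma_\alpha:=\Gamma_{\alpha_1}\circ\Gamma_{\alpha_2}\circ\cdots,
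\qquad Y(\mu,\alpha):=M^\mu\circ\Gamma_\alpha.$$
These modules are self-dual. The Mackey formula gives
\begin{equation}\label{eq:mackey}
r_{a,b}Y(\mu,\alpha)\simeq\bigoplus Y(\mu-\nu,\alpha-\beta)\boxtimes Y(\nu,\beta),
\end{equation}
where $0\leq\nu_i\leq\mu_i$, $0\leq\beta_i\leq\alpha_i$ and $|\nu|+|\beta|=b$.

\medskip

The ring of complex characters of all the $G_n$ is isometric to $\Lambda\otimes R$. Here $\Lambda$ is the ring of symmetric
functions, whose Schur basis $s_\lambda$ corresponds to the unipotent characters. The ring $R$ is spanned by the irreducible
characters that do not have $1_1$ in their cuspidal support. The irreducible characters $s_\lambda\otimes\chi$ will be said
to have {\it type} $\lambda$. The complex versions of $1_n$ and $\Gamma_n$ have characters $h_n$ and
$\sum_i e_i\otimes g_{n-i}$, where $g_j$ is the sum of the generic irreducible characters of $G_j$ that lie in $R$.
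Also $r_{a,b}\,g_{a+b}=g_a\boxtimes g_b$. Writing $g_\beta=\prod g_{\beta_i}$, the complex version of $Y=Y(\mu,\alpha)$ has
character
\begin{equation}\label{eq:char}
[Y]=\sum_\lambda s_\lambda\otimes[Y]_\lambda,\qquad\text{where}\quad
[Y]_\lambda=\sum_\beta\langle h_\mu e_{\alpha-\beta},s_\lambda\rangle\,g_\beta.
\end{equation}
If $Y'$ is another module of this form, then
\begin{equation}\label{eq:homdim}
\dim_k\Hom_{G_n}(Y,Y')=\langle[Y],[Y']\rangle.
\end{equation}
Indeed both modules are induced from linear characters of order prime to $p$, and each side counts the double cosets on
which the two characters agree.

\begin{lemma}\label{lm:regular}
There are $N\geq1$ and direct sums $P,P'$ of modules $\Gamma_\alpha$ such that $(kG_n)^{\oplus N}\oplus P\simeq P'$,
and such that the same relation holds over $\mathbb C$.
\end{lemma}

\begin{proof}
The characters $[\Gamma_\alpha]$, for partitions $\alpha$ of $n$, are linearly independent because their unipotent parts
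$e_\alpha$ are. They are supported on the unipotent classes, which are equal to them in number. So the regular character is a
rational combination of them. Finally, projective modules are determined by their Brauer characters.
\end{proof}

The complex Gelfand--Graev module of $G_j$ has one constituent $\chi_s$ for each semisimple class $s$ of $G_j$, and the
generic constituent of $1_1\circ\chi_s$ is $\chi_{s\oplus1}$. Endomorphisms of this module are thus functions of $s$.
Let $O$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$ and enough roots of unity.
The following is the case of $GL_j$ in the main theorem of Li and Shotton~\cite{LS}, see also Helm~\cite{Helm}.

\begin{proposition}\label{prop:LS}
The endomorphism ring $E_j$ of the Gelfand--Graev module of $G_j$ over $O$, viewed as a ring of functions of $s$, is the
$O$-span of the Brauer characters of the $\overline\F_qG_j$-modules.
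\end{proposition}

\subsection{Induced modules and the shift theorem}\label{subsec:vi}

Let $V$ be an $\F$-space of dimension $n\geq d$, and let $\Inj(E,V)$ be the set of linear injections $E\to V$.
For a $G_d$-module $W$ put
$$I_V(W):=k[\Inj(\F^d,V)]\otimes_{kG_d}W\ \simeq\ \Hom_{G_d}(k[\Inj(\F^d,V)],W)\ \simeq\ 1_{n-d}\circ W.$$
This is the direct sum of fibers $W_A\simeq W$ indexed by the $d$-dimensional subspaces $A\subset V$. For $c\leq d$, let
$W^{(c)}$ and $W_{(c)}$ be the invariants and coinvariants of the pointwise stabilizer of $\F^c\subset\F^d$. They are
$G_c$-modules. Summing the natural maps between fibers over all incident pairs of subspaces gives
$$\pi_c:I_V(W^{(c)})\to I_V(W)\qquad\text{and}\qquad\rho_c:I_V(W)\to I_V(W_{(c)}).$$
The map $\rho_c$ for $W$ is the transpose of $\pi_c$ for $W^*$.

\medskip

A VI-module is a functor from finite dimensional $\F$-spaces and injections to $k$-vector spaces. Finite direct sums of the
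functors $V\mapsto I_V(W)$ are called induced. Let $(\Sigma^wP)(V):=P(\F^w\oplus V)$. Let $(H_0P)(V)$ be the quotient of $P(V)$
by the images of all $P(V')$ with $V'\subsetneq V$. The functor $H_0$ is right exact, and its higher derived functors $H_i$
vanish on induced modules. We will use Nagpal's shift theorem~\cite{Nag}, which requires $p\nmid q$.

\begin{proposition}\label{prop:shift}
If $P$ is a finitely generated {\rm VI}-module, then for all large $w$ the module $\Sigma^wP$ has a finite filtration by
induced modules. In particular $H_1(\Sigma^wP)=0$.
\end{proposition}

\subsection{\'Etale algebras and measures}\label{subsec:etale}

Let $\cT$ be pre-Tannakian over $k$. A commutative algebra in $\cT$ is \'etale if its trace form is perfect.
Harman and Snowden~\cite{HS2} prove the following, in the language of~\cite{HS1}.

\begin{proposition}\label{prop:HS}
There are a pro-oligomorphic group $H$ and an anti-equivalence $S\mapsto\cC(S)$ from smooth $H$-sets with finitely many
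orbits to \'etale algebras in $\cT$. For a suitable $k$-valued measure $\mu$ for $H$, it extends to a tensor functor
$\underline{\mathrm{Perm}}(H,\mu)\to\cT$.
\end{proposition}

We list the consequences that we need.
\begin{enumerate}[leftmargin=*]
\item An \'etale $\F$-space in $\cT$ is an ordinary $\F$-space $\bV$ with a linear action of $H$. The sets $\Inj(\F^j,\bV)$ and
$\Gr_j(\bV)$ have their usual meaning, and ``infinite'' means infinite dimensional.

\item The measure $\mu$ is defined on smooth sets with finitely many orbits for open subgroups of $H$. It is additive,
invariant under isomorphism, and multiplicative in fibrations whose fibers have constant measure. On finite sets it is the
cardinality, and $\mu(S)$ is the categorical dimension of $\cC(S)$.

\item An $H$-invariant matrix $S'\times S\to k$ defines a morphism $\cC(S)\to\cC(S')$, and matrices are multiplied by
integrating against $\mu$. We call a morphism $T\to\cC(S)$ a {\it $T$-function} on $S$. Such functions can be pulled back along
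$H$-maps and integrated over their fibers. The usual rules, such as Fubini's theorem, are identities between matrices,
so they hold for $T$-functions.

\item\label{item:flat} For a surjection $S'\to S$, the functor $\cC(S')\otimes_{\cC(S)}-$ is exact and faithful, and it takes
$\cC(S'')$ to $\cC(S'\times_SS'')$. (If $S$ is transitive, then $\cC(S)$-modules form a rigid abelian category with simple unit,
and $\cC(S')$ is a nonzero object of it.) For example, it follows that $\cC(\Gr_j(\bV))=\cC(\Inj(\F^j,\bV))^{G_j}$.
\end{enumerate}

\subsection{Knop's category and its free abelian category}\label{subsec:knop}

Let $\tau\in\F_p$. The objects of Knop's category $\cK=\cK_\tau$~\cite{Knop} are finite formal direct sums of symbols $[a]$,
$a\geq0$. The space $\Hom([a],[b])$ has an $\F_p$-basis consisting of the subspaces $L\subset\F^a\oplus\F^b$. The composite of
$L$ and $L'$ is $\tau^c$ times the composite relation, where $c=\dim\{v:(0,v)\in L,\ (v,0)\in L'\}$. This is a rigid tensor
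category with $[a]\otimes[b]=[a+b]$ and $[a]^*=[a]$. Let $\cK^{\leq d}$ be the full subcategory of sums of objects $[a]$ with
$a\leq d$.

\medskip

An \'etale $\F$-space $\bV$ with $\mu(\bV)=\tau$ defines a tensor functor $\Phi_\bV$ on $\cK$. It takes $[a]$ to $\cC(\bV^a)$ and
$L$ to the indicator matrix of $L\otimes\bV\subset\bV^a\times\bV^b$. The same formula for $V=\F^n$ and $\tau=q^n$ gives a
functor $\Phi_V$ to $\F_pG_n$-modules. This functor is full, by M\"obius inversion, since the orbit of a point of $V^{a+b}$ is
determined by the smallest $L\otimes V$ that contains it.

\medskip

An additive category $\mathcal A$ has a free abelian category $\Ab(\mathcal A)$. Restriction is an equivalence from the category
of exact functors on $\Ab(\mathcal A)$, with any abelian target, to that of additive functors on $\mathcal A$.
By~\cite{Adelman}, the objects of $\Ab(\mathcal A)$ are the pairs $A\xrightarrow fB\xrightarrow gC$, and the extension of
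$\Phi$ takes such a pair to the image of $\ker\Phi(g)\to\coker\Phi(f)$. So it kills the pair exactly when
$\ker\Phi(g)\subset\im\Phi(f)$. The idea that these data control abelian realizations of a tensor category is developed
in~\cite{BVK,Cou}.

\section{Results}\label{sec:main}

Sections~\ref{subsec:filtration} and~\ref{subsec:marginals} concern only finite groups. Tensor categories return in
Section~\ref{subsec:designs}.

\subsection{A filtration on morphisms}\label{subsec:filtration}

We filter the morphisms between the modules $Y(\mu,\alpha)$ and bound the dimension of each layer by its value in
characteristic $0$. By~(\ref{eq:homdim}) all the bounds are then attained. The double centralizer theorem follows.

\medskip

Let $\cW_n$ be the category of summands of finite direct sums of the $G_n$-modules $Y(\mu,\alpha)$. A {\it weight} is a
partition $\lambda$ with $|\lambda|\leq n$. We order weights lexicographically, after padding with zeros. Put
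$$X_\lambda:=M^\lambda\circ kG_m,\qquad\text{where } m=n-|\lambda|.$$
This is a permutation module for $G_n\times G_m$, so it is self-dual for both actions. By Lemma~\ref{lm:regular}, $\cW_n$ is also
the category of summands of sums of the $X_\lambda$. Let $\cJ_{\geq\lambda}$ (respectively, $\cJ_{>\lambda}$) be the ideal spanned
by the morphisms that factor through some $X_\kappa$ with $\kappa\geq\lambda$ (respectively, $\kappa>\lambda$). Define
$$\gr_\lambda(Y,Y'):=\cJ_{\geq\lambda}(Y,Y')/\cJ_{>\lambda}(Y,Y')\qquad\text{and}\qquad\Delta_\lambda:=\gr_\lambda(X_\lambda,-).$$
The functor $\Delta_\lambda$ takes values in $G_m$-modules.

\medskip

For $m\geq1$ write $1_1\circ kG_{m-1}=k[G_m/P]$. Let $J=J_m$ be the two-sided ideal of $kG_m$ generated by $\sum_{g\in P}g$,
and let $J_0=0$. It is stable under $g\mapsto g^{-1}$. If $Z$ is projective, then $JZ$ is the sum of the images of all maps
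$1_1\circ kG_{m-1}\to Z$. Put $\Gb_\beta:=\Gamma_\beta/J\Gamma_\beta$.

\begin{lemma}\label{lm:generic}
If $|\beta|=|\beta'|=m$, then $\dim\Hom_{G_m}(\Gamma_\beta,\Gb_{\beta'})\leq\langle g_\beta,g_{\beta'}\rangle$.
\end{lemma}

\begin{proof}
{\it Step 1.} Suppose $\beta=\beta'=(j)$ with $j\geq1$. Over $O$, adjunction shows that
$W=\Hom(\Gamma_j,1_1\circ\Gamma_{j-1})$ is free of rank one over $E_{j-1}$. So $E_j$ acts on $W$ through a ring homomorphism
$E_j\to E_{j-1}$, and over the fraction field this is seen to be restriction along $s\mapsto s\oplus1$. The ring of Brauer
characters of $\overline\F_qG_{j-1}$-modules is generated by the exterior powers $\wedge^i$ of the natural module, since simple
modules extend to the algebraic group and $\det$ has finite order. Restriction takes $\wedge^i$ to $\wedge^i+\wedge^{i-1}$.
Thus $E_j\to E_{j-1}$ is surjective by Proposition~\ref{prop:LS}.

Now pass to $k$. Write $\Gamma_j=kG_j\varepsilon$ for an idempotent $\varepsilon$, so that
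$W=\varepsilon(1_1\circ\Gamma_{j-1})$. The algebra $\End(\Gamma_{j-1})$ is symmetric, being a corner of a group algebra.
So there is a linear form $\xi$ on $W$ whose kernel contains no nonzero $\End(\Gamma_{j-1})$-submodule. By surjectivity it
contains no nonzero $\varepsilon kG_j\varepsilon$-submodule. By Frobenius reciprocity,
$v\mapsto(g\mapsto\xi(\varepsilon gv))$ is a map $1_1\circ\Gamma_{j-1}\to\Gamma_j$. It is injective on $W$ and has image in
$J\Gamma_j$. Therefore
$$\dim\varepsilon\Gb_j\leq\dim\End(\Gamma_j)-\dim\End(\Gamma_{j-1})=\langle g_j,g_j\rangle,$$
where the equality follows from $[\Gamma_j]=\sum e_i\otimes g_{j-i}$.

\medskip

{\it Step 2.} A product of $1_1$ with projective modules, in any order, is a summand of a sum of copies of
$1_1\circ kG_{m-1}$ for the appropriate $m$. This has two consequences. First, $\Gb_{\beta'}$ is a quotient of
$\Gb_{\beta'_1}\circ\Gb_{\beta'_2}\circ\cdots$. Second, $r_{a,b}\Gb_{a+b}$ is a quotient of $\Gb_a\boxtimes\Gb_b$. Indeed, a map
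$(1_1\circ kG_{a-1})\boxtimes\Gamma_b\to r_{a,b}\Gamma_{a+b}$ is adjoint to a map with image in $J\Gamma_{a+b}$, and likewise for
the other factor. Since $\Gamma_\beta$ is projective, the Mackey formula and Step 1 now give
$$\dim\Hom(\Gamma_\beta,\Gb_{\beta'})\leq\sum_{(m_{ij})}\prod_{i,j}\dim\Hom(\Gamma_{m_{ij}},\Gb_{m_{ij}})
\leq\sum_{(m_{ij})}\prod_{i,j}\langle g_{m_{ij}},g_{m_{ij}}\rangle=\langle g_\beta,g_{\beta'}\rangle.$$
The sums are over matrices of non-negative integers with row sums $\beta$ and column sums $\beta'$.
\end{proof}

The next lemma is a straightening law, compare~\cite{ABW,BDK}. We give a direct proof using flags.

\begin{lemma}\label{lm:straight}
Let $|\lambda|=|\mu|+|\alpha|=n$. The quotient of $\Hom(M^\lambda,Y(\mu,\alpha))$ by the span of the maps that factor through
some $M^\kappa$, with $\kappa>\lambda$ a partition of $n$, has dimension at most $\langle h_\mu e_\alpha,s_\lambda\rangle$.
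\end{lemma}

\begin{proof}
Cut $\{1,\ldots,n\}$ into consecutive intervals of sizes $\mu_1,\mu_2,\ldots,\alpha_1,\alpha_2,\ldots$ and number the intervals
from left to right. We call these numbers letters. A letter is even if it comes from $\mu$ and odd if it comes from $\alpha$.
Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\F^n$, and let $V_{\leq a}$ be the span of the $\mathbf e_s$ with
$s$ in the first $a$ intervals. Let $P$ be the group of block upper triangular matrices whose odd diagonal blocks are upper
unitriangular. Then $Y(\mu,\alpha)$ is induced from the character $\chi(g)=\psi(\sum g_{s,s+1})$ of $P$, where the sum is over
those $s$ for which $s$ and $s+1$ lie in one odd interval. For any composition $\kappa$ we may therefore identify
$\Hom(M^\kappa,Y(\mu,\alpha))$ with the space of functions $\phi$ on flags $F$ with $\dim F_i/F_{i-1}=\kappa_i$ such that
$\phi(gF)=\chi(g)\phi(F)$ for $g\in P$.

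Attach to a subspace $W$ the multiset $[W]$ that has $\dim(W\cap V_{\leq a})$ letters $\leq a$ for each $a$. The tableau of $F$
has as its $i$-th row the multiset $[F_i]\setminus[F_{i-1}]$, in weakly increasing order. It is constant on $P$-orbits.
By the Bruhat decomposition each orbit contains a coordinate flag, $F_i=\langle\mathbf e_s:w(s)\leq i\rangle$ for some word $w$.
We may take $w$ weakly decreasing on even intervals. The root subgroup at $(s,s+1)$ fixes this flag if $w(s)\leq w(s+1)$.
Otherwise every element of its stabilizer has $g_{s,s+1}=0$. So the orbit supports a nonzero $\phi$ exactly when $w$ is
strictly decreasing on odd intervals. We get a basis $\phi_T$ indexed by the tableaux $T$ with no odd letter repeated in a row.
Here $\phi_T$ is supported on one orbit and has value $1$ at the coordinate flag $F^T$ just described.

Let $T$ be such a tableau of shape $\lambda$. Suppose it has an entry $x$ in row $i$ directly above an entry $y$, where either
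$y<x$, or $y=x$ is even. Write row $i$ as $u_1u_2$, where $u_1$ consists of its letters $<x$. Write row $i+1$ as $v_1v_2$, where
$v_2$ consists of its letters $>y$. Replace these two rows by the three rows $u_1$, $v_1u_2$, $v_2$. The result $T'$ has no odd
letter repeated in a row. Its middle new row is longer than $\lambda_i$, so its shape $\kappa$ becomes $>\lambda$ after sorting.
Consider the map $M^\lambda\to M^\kappa$ which replaces $F_i$ by the sum of all pairs $(F',F'')$ of the required dimensions with
$F_{i-1}\subset F'\subset F_i\subset F''\subset F_{i+1}$. Let $\phi$ be its composite with $\phi_{T'}$.

If $\phi(F^S)\neq0$, then $S$ agrees with $T$ outside rows $i$ and $i+1$, and row $i$ of $S$ consists of $u_1$ and $|u_2|$ of the
letters of $v_1u_2$. As $u_2$ comprises the largest of these letters, either $S=T$ or row $i$ of $S$ has a smaller sum than row
$i$ of $T$. If $S=T$, then the condition that the new flag have tableau $T'$ forces
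$$F'=F_{i-1}+(F_i\cap V_{\leq x-1}),\qquad F''=F_i+(F_{i+1}\cap V_{\leq y}).$$
This flag is $F^{T'}$, so $\phi(F^T)=1$. By induction on the sequence of row sums, ordered lexicographically, our quotient is
spanned by those $\phi_T$ for which the columns of $T$ are weakly increasing with no even letter repeated. By Pieri's rules
there are $\langle h_\mu e_\alpha,s_\lambda\rangle$ of them.
\end{proof}

For a weight $\lambda$ with $m=n-|\lambda|$ and for $Y=Y(\mu,\alpha)$, define the $G_m$-module
$$D_\lambda(Y):=\bigoplus_\beta\Gb_\beta^{\ \oplus\langle h_\mu e_{\alpha-\beta},s_\lambda\rangle},
\qquad\text{where } 0\leq\beta_i\leq\alpha_i \text{ and } |\beta|=m.$$

\begin{theorem}\label{thm:filtration}
Let $Y=Y(\mu,\alpha)$ and $Y'=Y(\mu',\alpha')$ be $G_n$-modules and let $\lambda$ be a weight.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Delta_\lambda(Y)$ is a quotient of $D_\lambda(Y)$.
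\item $\dim\gr_\lambda(Y,Y')=\dim(D_\lambda(Y')\otimes D_\lambda(Y))_{G_m}=\langle[Y]_\lambda,[Y']_\lambda\rangle$.
\item $\gr_\lambda(Y,-)\simeq(\Delta_\lambda\otimes D_\lambda(Y))_{G_m}$ as functors on $\cW_n$.
\item If $|\beta|=m$, then $(\Delta_\lambda\otimes\Gb_\beta)_{G_m}$ is a direct summand of $\Delta_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adjunction and~(\ref{eq:mackey}) we have an isomorphism of $G_m$-modules
$$\Hom(X_\lambda,Y)\simeq\bigoplus_{|\nu|+|\beta|=m}\Hom(M^\lambda,Y(\mu-\nu,\alpha-\beta))\otimes Y(\nu,\beta).$$
The maps in a summand with $\nu\neq0$ factor through $M^\lambda\circ M^\nu\circ\Gamma_\beta$. They lie in $\cJ_{>\lambda}$,
because inserting a nonzero part makes a partition larger. For the same reason, when $\nu=0$, a tensor $\phi\otimes z$ with
$z\in J\Gamma_\beta$ lies in $\cJ_{>\lambda}$. So does $\phi\otimes z$ if $\phi$ factors through $M^\kappa$ with $\kappa>\lambda$.
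Now Lemma~\ref{lm:straight} gives (a). In particular $J$ kills $\Delta_\lambda$. So the functor in (d) equals
$(\Delta_\lambda\otimes\Gamma_\beta)_{G_m}$, and (d) follows as $\Gamma_\beta$ is a summand of $kG_m$.

\medskip

By self-duality, $\gr_\lambda(Y,X_\lambda)\simeq\Delta_\lambda(Y)$. Hence composition gives surjections
\begin{equation}\label{eq:surj}
(D_\lambda(Y')\otimes D_\lambda(Y))_{G_m}\twoheadrightarrow(\Delta_\lambda(Y')\otimes D_\lambda(Y))_{G_m}
\twoheadrightarrow\gr_\lambda(Y,Y'),
\end{equation}
the second of which is natural in $Y'$. We have
$(\Gb_{\beta'}\otimes\Gb_\beta)_{G_m}\simeq\Hom(\Gamma_\beta,\Gb_{\beta'})$. So by Lemma~\ref{lm:generic} and~(\ref{eq:char}), the
first space in~(\ref{eq:surj}) has dimension at most $\langle[Y]_\lambda,[Y']_\lambda\rangle$. The sum of these bounds over
$\lambda$ is $\langle[Y],[Y']\rangle$, which by~(\ref{eq:homdim}) is $\sum_\lambda\dim\gr_\lambda(Y,Y')$. Thus all the bounds are
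attained and the maps~(\ref{eq:surj}) are bijective. This proves (b) and (c).
\end{proof}

By Lemma~\ref{lm:regular} and additivity, the formula $\dim\gr_\lambda(Y,Y')=\langle[Y]_\lambda,[Y']_\lambda\rangle$ also holds
when $Y$ and $Y'$ are among the modules $X_\kappa$.

\begin{corollary}\label{cor:double}
Let $V=\F^n$. Every linear endomorphism of $k[V^d]$ that commutes with $\End_{G_n}(k[V^d])$ is the action of an element of
$kG_n$. The same is true over $\F_p$.
\end{corollary}

\begin{proof}
The statement is unaffected by field extension, so we work over $k$. Let $\mathcal A$ be the full subcategory on the $X_\lambda$
with $\lambda_1\geq n-d$, and let $\omega=\Hom(kG_n,-)$ be its forgetful functor. Consider the composition map
$$\Hom(-,Y')\otimes_{\mathcal A}\Hom(Y,-)\to\Hom(Y,Y').$$
Filter the source according to the weight of the middle object. For $Y,Y'$ as in the theorem, its $\lambda$-th layer is a
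quotient of the first space in~(\ref{eq:surj}), so it maps injectively to $\gr_\lambda(Y,Y')$. Thus the composition map is
injective. By additivity this also holds for $Y=Y'=kG_n$. In that case it is the matrix coefficient map from
$\omega^*\otimes_{\mathcal A}\omega$ to functions on $G_n$. Dually, $kG_n\to\End(\omega)$ is surjective.

The module $k[V^d]$ is a sum of copies of the modules $I_V(kG_j)$ with $j\leq\min(d,n)$. Each of them occurs, and each is in
$\mathcal A$. So an endomorphism $x$ as in the statement acts naturally on sums of these modules, and it is enough to extend it
to $\omega$. An object of $\mathcal A$ has the form $I_V(W)$ for a $G_j$-module $W$ with $j\leq d$. Choose free modules with
$P\twoheadrightarrow W\hookrightarrow P'$. As $x$ commutes with $I_V(P)\to I_V(P')$, it acts on the image $I_V(W)$. This action
commutes with any map $I_V(W_1)\to I_V(W_2)$, because $x$ commutes with the composite $I_V(P_1)\to I_V(P'_2)$.
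\end{proof}

\subsection{Prescribing marginals}\label{subsec:marginals}

We show that a $k$-valued distribution on partial isomorphisms between two finite $\F$-spaces can be given any marginals that
satisfy the evident conditions. Fix $d\geq1$ and finite $\F$-spaces $V,V'$ of dimension at least $2d$.
Define functors on $\cW_d$ by
$$Q_V(W):=I_V(W)\Big/\sum_{c<d}\im\pi_c\qquad\text{and}\qquad K_V(W):=\bigcap_{c<d}\ker\rho_c\simeq Q_V(W^*)^*.$$

\begin{lemma}\label{lm:maps}
Let $W'$ be a $G_j$-module and $W$ a $G_d$-module, with $j\leq d$. Every $GL(V)$-map $I_V(W')\to I_V(W)$ has the form
$\sum_{c\leq j}\pi_c\,I_V(\theta_c)\,\rho_c$ for some $G_c$-maps $\theta_c:W'_{(c)}\to W^{(c)}$.
\end{lemma}

\begin{proof}
Such a map is an equivariant family of linear maps $W'_{A'}\to W_A$. The orbit of $(A',A)$ is determined by
$c=\dim(A'\cap A)$. Its stabilizer induces all pairs of automorphisms of $A'$ and $A$ that preserve $A'\cap A$ and agree there.
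So the restriction of the family to this orbit amounts to a $G_c$-map $\theta:W'_{(c)}\to W^{(c)}$. The map
$\pi_cI_V(\theta)\rho_c$ has the same restriction to this orbit, and vanishes on pairs with a smaller intersection.
Subtract such maps for $c=0,1,\ldots,j$ in turn.
\end{proof}

Let $n=\dim V$. If $W$ is in $\cW_d$, then $W^{(c)}$ is in $\cW_c$ by~(\ref{eq:mackey}). So for $c<d$ the map $\pi_c$ belongs to
the ideal $\cJ:=\cJ_{\geq(n-d+1)}$ of $\cW_n$. Conversely, each $X_\lambda$ with $\lambda_1>n-d$ is $I_V(W')$ for a $G_j$-module
$W'$ with $j<d$. Lemma~\ref{lm:maps} therefore gives
\begin{equation}\label{eq:Q}
Q_V(W)=\Hom(kG_n,I_V(W))/\cJ(kG_n,I_V(W)).
\end{equation}
The layers $\gr_\lambda(kG_n,I_V(W))$ with $\lambda_1<n-d$ vanish, since the identity of $I_V(W)$ lies in $\cJ_{>\lambda}$.
Thus $Q_V$ is filtered by the functors $\gr_\lambda(kG_n,I_V(-))$ with $\lambda_1=n-d$.

\begin{proposition}\label{prop:ext}
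In the category of linear functors on $\cW_d$ we have $\Ext^1(Q_V,K_{V'})=0$.
\end{proposition}

\begin{proof}
Let $\lambda=(n-d,\nu)$, where $\nu$ is a weight for $G_d$. Then $I_V(X_\nu)\simeq X_\lambda$, and $\nu\mapsto\lambda$ preserves
the order. By Lemma~\ref{lm:maps}, $I_V$ induces a natural surjection $\Delta_\nu(W)\to\Delta_\lambda(I_V(W))$ of $G_m$-modules,
where $m=d-|\nu|$. Let $|\alpha|=n$ and $D=D_\lambda(\Gamma_\alpha)$. For $W=Y(\mu',\alpha')$ we get surjections
$$(D_\nu(W)\otimes D)_{G_m}\twoheadrightarrow(\Delta_\nu(W)\otimes D)_{G_m}\twoheadrightarrow\gr_\lambda(\Gamma_\alpha,I_V(W)).$$
By Pieri's rule $\langle h_{n-d}f,s_\lambda\rangle=\langle f,s_\nu\rangle$ for all $f\in\Lambda$, so
$D_\nu(W)=D_\lambda(I_V(W))$. By Theorem~\ref{thm:filtration}(b) the two ends have the same dimension. Hence
$\gr_\lambda(\Gamma_\alpha,I_V(-))\simeq(\Delta_\nu\otimes D)_{G_m}$. By Theorem~\ref{thm:filtration}(d) and
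Lemma~\ref{lm:regular}, $Q_V$ is filtered by summands of sums of the functors $\Delta_\nu$. Dually, $K_{V'}$ is filtered by
summands of sums of the functors $\nabla_\nu(W):=\Delta_\nu(W^*)^*$.

It remains to see that $\Ext^1(\Delta_\nu,\nabla_{\nu'})=0$, for which we use the usual highest weight argument.
By duality we may assume $\nu\geq\nu'$. Both functors then lie in the Serre subcategory of functors $Z$ with $Z(X_\kappa)=0$ for
all $\kappa>\nu$. In this subcategory $\Delta_\nu$ is projective, as $\Hom(\Delta_\nu,Z)=Z(X_\nu)$ by the Yoneda lemma.
\end{proof}

For $E'\subset E$, restriction of injections gives a map $k[\Inj(E,V)]\to k[\Inj(E',V)]$. We call the image of an element its
marginal on $E'$.

\begin{lemma}\label{lm:onesided}
Let $\dim E=d$. Suppose given $y_{E'}\in k[\Inj(E',V)]$ for all $E'\subsetneq E$, such that $y_{E''}$ is the marginal of $y_{E'}$
whenever $E''\subset E'$. Then the $y_{E'}$ are the marginals of one element of $k[\Inj(E,V)]$.
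\end{lemma}

\begin{proof}
For $c\leq d$ let $b_c$ be the dimension of the space of elements of $k[\Inj(\F^c,V)]$ whose proper marginals all vanish.
This space is $K_V(kG_c)$, formed with $c$ in place of $d$. By~(\ref{eq:Q}) and the sentence after
Theorem~\ref{thm:filtration}, $b_c$ is the dimension of the part of $\mathbb C[\Inj(\F^c,V)]$ whose types have
$\lambda_1=n-c$.

Let $s_{(n-c,\nu)}\otimes\chi$ be an irreducible character of such a type. Its multiplicity in $\mathbb C[\Inj(\F^c,V)]$ is the
degree of the character $s_\nu\otimes\chi$ of $G_c$. Its multiplicity in $\mathbb C[\Inj(\F^d,V)]$ is the degree of
$s_{(n-c,\nu)/(n-d)}\otimes\chi$. Since $\nu_1\leq n-d$, this character is $h_{d-c}s_\nu\otimes\chi$, whose degree is $\gb dc$ times
the previous one. All constituents of $\mathbb C[\Inj(\F^d,V)]$ have $\lambda_1\geq n-d$, so
$|\Inj(E,V)|=\sum_{c\leq d}\gb dc b_c$. The families of proper marginals thus form a space of dimension $\sum_{c<d}\gb dc b_c$.
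The space of all compatible families has at most this dimension, as one sees by filtering it by the least $\dim E'$ with
$y_{E'}\neq0$.
\end{proof}

A {\it match} $\gamma$ is a linear isomorphism from a finite dimensional subspace $\dom\gamma\subset V$ to a subspace
$\im\gamma\subset V'$. We identify it with its graph. Below, $A$ and its variants denote subspaces of $V$, while $B$ and its
variants denote subspaces of $V'$. We always require $\dim A=\dim B=d$. Let $\sM$ be the set of matches of rank $d$, and put
\begin{gather*}
\sA=\{(\gamma,A):\dom\gamma\subsetneq A\},\qquad \sA^+=\{(\gamma,A_1,A):\dom\gamma\subset A_1\subsetneq A\},\\
\sB=\{(\gamma,B):\im\gamma\subsetneq B\},\qquad \sB^+=\{(\gamma,B_1,B):\im\gamma\subset B_1\subsetneq B\},\\
\sC=\{(\gamma,A',B'):\gamma\subset A'\times B',\ \dim A'<d,\ \dim B'<d,\ \dim A'+\dim B'-\rk\gamma\leq d\}.
\end{gather*}
Define $\partial_1:k[\sM]\to k[\sB]$, $\partial_2:k[\sB]\to k[\sC]$ and $\delta:k[\sB]\to k[\sB^+]$ by
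\begin{gather*}
\partial_1\varphi=\sum_{\gamma\subsetneq\varphi}(\gamma,\im\varphi),\qquad
\partial_2(\gamma,B)=\sum_{B'\subsetneq B}(\gamma\cap(V\times B'),\dom\gamma,B'),\\
\delta(\gamma,B)=\sum_{\gamma'\subset\gamma}(\gamma',\im\gamma,B)-\sum_{\im\gamma\subset B_1\subsetneq B}(\gamma,B_1,B).
\end{gather*}
Exchanging the roles of $V$ and $V'$ defines $\partial_2:k[\sM]\to k[\sA]$, $\partial_1:k[\sA]\to k[\sC]$ and
$\delta:k[\sA]\to k[\sA^+]$. On $k[\sM]$ we have $\partial_1\partial_2=\partial_2\partial_1$ and
$\delta\partial_1=0$, $\delta\partial_2=0$. So there is a complex
\begin{equation}\label{eq:complex}
k[\sM]\longrightarrow k[\sB]\oplus k[\sA]\longrightarrow k[\sB^+]\oplus k[\sC]\oplus k[\sA^+],
\end{equation}
with maps $x\mapsto(\partial_1x,\partial_2x)$ and $(y,z)\mapsto(\delta y,\ \partial_2y-\partial_1z,\ \delta z)$.

\begin{theorem}\label{thm:marginals}
If $V$ and $V'$ are finite of dimension at least $2d$, then~{\rm(\ref{eq:complex})} is exact in the middle.
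\end{theorem}

\begin{proof}
Let $(y,z)$ be a cycle. Apply Lemma~\ref{lm:onesided} with $E=B$ for each $B$. Since $\delta y=0$, it shows that $y$ is in the
image of $\partial_1$. Likewise $z$ is in the image of $\partial_2$. After subtracting a boundary we may assume that $z=0$.
Then $y\in\im\partial_1$ and $\partial_2y=0$.

Consider the $G_d$-modules $M_0=k[\Inj(\F^d,V)]$ and $M_1=\bigoplus_{E'\subsetneq\F^d}k[\Inj(E',V)]$, and let $f:M_0\to M_1$
take marginals. The module $M_0$ is free and $M_1$ is a sum of modules $kG_c\circ1_{d-c}$, so both are in $\cW_d$.
We have $I_{V'}(M_0)=k[\sM]$, $I_{V'}(M_1)=k[\sB]$ and $I_{V'}(f)=\partial_1$. Two matches with images in $B$ are conjugate under
the pointwise stabilizer of $B'$ in $GL(B)$ exactly when they have the same domain and the same intersection with
$V\times B'$. So on both spaces $\partial_2$ is the direct sum of the maps $\rho_c$ with $c<d$. Its kernels are therefore
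$K_{V'}(M_0)$ and $K_{V'}(M_1)$.

The definition of $Q_V$ amounts to a presentation
$$\Hom(M_1,-)\xrightarrow{\ f^*\ }\Hom(M_0,-)\longrightarrow Q_V\longrightarrow0.$$
By the Yoneda lemma $y$ is a morphism $\Hom(M_1,-)\to K_{V'}$. It factors through the image of $f^*$, because $y$ lies in the
image of $I_{V'}(f)$. By Proposition~\ref{prop:ext} it extends to $\Hom(M_0,-)$. The extension is an element
$x\in K_{V'}(M_0)$ with $\partial_1x=y$, and $\partial_2x=0$ as required.
\end{proof}

\subsection{Comparing an \'etale space with a finite one}\label{subsec:designs}

Let $\bV$ be an \'etale $\F$-space in a pre-Tannakian category $\cT$ over $k$. We define its dimension and transfer
Theorem~\ref{thm:marginals} to it. We then show that $\Phi_\bV$ has the same exactness properties, in a bounded range, as the
functor attached to a suitable finite space.

\begin{lemma}\label{lm:dimension}
There is a unique $t\in\Zpq$ such that $\mu(\Gr_j(\bV))=\gb tj$ for all $j$. We have $\mu(\bV)=q^t$.
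If $B\subset\bV$ has finite dimension $s$, then $\mu(\Gr_j(\bV/B))=\gb{t-s}j$ for all $j$.
\end{lemma}

\begin{proof}
Let $c_{ij}^l$ be the number of pairs of subspaces of dimensions $i,j$ that span $\F^l$. Sorting pairs by their span gives
$$\mu(\Gr_i(\bV))\,\mu(\Gr_j(\bV))=\sum_lc_{ij}^l\,\mu(\Gr_l(\bV)).$$
The Gaussian coefficients multiply by the same rule. By Section~\ref{subsec:gauss}, the numbers $\mu(\Gr_j(\bV))$ thus define a
$k$-algebra homomorphism from the locally constant functions on $\Zpq$ to $k$. Such a homomorphism is evaluation at a unique
point $t$. Then $\mu(\bV)=1+(q-1)\gb t1=q^t$.

Let $B'\subset B$ have codimension one. Sorting subspaces by whether they contain $B/B'$ gives
$$\mu(\Gr_j(\bV/B'))=\mu(\Gr_{j-1}(\bV/B))+q^j\mu(\Gr_j(\bV/B)).$$
This is the $q$-Pascal rule. As $q$ is a unit, the last assertion follows by induction on $s$ and $j$.
\end{proof}

The sets in~(\ref{eq:complex}) make sense with $V'=\bV$. The formulas for the maps involve only finite sums, and they define
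$H$-invariant matrices. Replacing $k[-]$ by $\cC(-)$, we obtain a complex in $\cT$.

\begin{proposition}\label{prop:transfer}
If $\bV$ is infinite and $V$ is finite of dimension at least $2d$, then this complex is exact in the middle.
\end{proposition}

\begin{proof}
Fix $V$ and regard~(\ref{eq:complex}) as a complex $P^0\to P^1\to P^2$ of finitely generated VI-modules in the variable $V'$.
Each basis element has a support, namely the largest subspace of $V'$ that occurs in it. The maps do not enlarge supports.
Choose $w\geq2d$ so that Proposition~\ref{prop:shift} applies to the cokernel of $P^1\to P^2$, and let $Z$ be the image of
this map. By Theorem~\ref{thm:marginals}, $\Sigma^wP^0\to\Sigma^wP^1\to\Sigma^wZ\to0$ is exact. By the choice of $w$, the map
$H_0\Sigma^wZ\to H_0\Sigma^wP^2$ is injective. So $(H_0\Sigma^wP^\bullet)(\F^j)$ is exact in the middle for each $j$. Its terms
have as bases the elements whose support in $\F^w\oplus\F^j$ surjects onto $\F^j$.

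Now let $\Omega=\Inj(\F^w,\bV)$, which is not empty. It suffices to prove exactness after tensoring with $\cC(\Omega)$.
The resulting complex is indexed by pairs $(o,s)$ with $o\in\Omega$. Filter it by the dimension $j$ of the support of $s$ modulo
$\im o$. In the $j$-th layer the maps preserve $o$ and the sum of $\im o$ with the support. So this layer is a complex of
modules over $\cC(S_j)$, where $S_j$ is the set of pairs $(o,B)$ with $\im o\subset B$ and $\dim B=w+j$. After base change along the
surjection $\Inj(\F^{w+j},\bV)\to S_j$, it becomes
$$\cC(\Inj(\F^{w+j},\bV))\otimes_k(H_0\Sigma^wP^\bullet)(\F^j).$$
By item~\ref{item:flat} in Section~\ref{subsec:etale}, each of the finitely many layers is exact in the middle.
Hence so is the complex.
\end{proof}

\begin{definition}\label{defn:design}
Let $V$ be finite. A design of order $D$ from $V$ to $\bV$ consists of an object $T$ of $\cT$ and a $T$-function $\eta$ on the set
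of matches of rank at most $D$, with the following properties. The value $\eta(0):T\to\one$ is an epimorphism.
For all matches $\gamma$ and all subspaces $A\supset\dom\gamma$ and $B\supset\im\gamma$ of dimension at most $D$,
\begin{equation}\label{eq:design}
\int_{\varphi\supset\gamma,\ \dom\varphi=A}\eta(\varphi)\,d\mu=\eta(\gamma)\qquad\text{and}\qquad
\sum_{\varphi\supset\gamma,\ \im\varphi=B}\eta(\varphi)=\eta(\gamma).
\end{equation}
These are equalities of $T$-functions of $(\gamma,A)$ and of $(\gamma,B)$ respectively.
\end{definition}

One may think of $\eta(\gamma)$ as the probability that an isomorphism $V\to\bV$ extends $\gamma$, although usually no
isomorphism exists. We say that $\bV$ is {\it $D$-close} to $V=\F^n$ if the following three conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $n\geq2D$.
\item Either $\bV$ is infinite, or $\cT$ is the category of vector spaces and $\bV$ is a finite space of dimension at least $2D$.
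\item The dimension $t$ of $\bV$ is congruent to $n$ modulo some $ep^a>D$.
\end{enumerate}

\begin{theorem}\label{thm:design}
If $\bV$ is $D$-close to $V$, then there is a design of order $D$ from $V$ to $\bV$.
\end{theorem}

\begin{proof}
The identity of $\one$ is a design of order $0$. Let $(T,\eta)$ be a design of order $d-1$, where $1\leq d\leq D$.
Define $T$-functions on $\sB$ and $\sA$ by $y(\gamma,B)=\eta(\gamma)$ and $z(\gamma,A)=\eta(\gamma)$.
The equations~(\ref{eq:design}) give $\delta y=0$ and $\delta z=0$. We claim that also $\partial_2y=\partial_1z$.

For subspaces $A',B'$ of dimension less than $d$ and a match $\gamma\subset A'\times B'$, put
$$\Theta(\gamma)=\int_{\dom\varphi=A',\ \varphi\cap(A'\times B')=\gamma}\eta(\varphi)\,d\mu,\qquad
\Theta'(\gamma)=\sum_{\im\varphi=B',\ \varphi\cap(A'\times B')=\gamma}\eta(\varphi).$$
By~(\ref{eq:design}), the sum of $\Theta(\gamma')$ over the matches $\gamma'$ with $\gamma\subset\gamma'\subset A'\times B'$
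is $\eta(\gamma)$. The same holds for $\Theta'$. By M\"obius inversion in the finite poset of matches inside $A'\times B'$,
we get $\Theta=\Theta'$.

Now let $(\gamma,A',B')\in\sC$ and $s=\dim A'+\dim B'-\rk\gamma$. The value of $\partial_2y$ there is the integral of $\eta(\varphi)$
over all pairs $(\varphi,B)$, where $\varphi$ is as in the definition of $\Theta(\gamma)$ and $B$ is a $d$-dimensional subspace
containing $B'+\im\varphi$. The last space has dimension $s$. Integrating over $B$ first and using Lemma~\ref{lm:dimension},
and arguing in the same way for $z$, we find
$$(\partial_2y)(\gamma,A',B')=\gb{t-s}{d-s}\Theta(\gamma),\qquad(\partial_1z)(\gamma,A',B')=\gb{n-s}{d-s}\Theta'(\gamma).$$
The two coefficients agree by (iii), which proves the claim.

So $(y,z)$ maps $T$ to the object of cycles of our complex. By Proposition~\ref{prop:transfer} or Theorem~\ref{thm:marginals},
$\cC(\sM)$ surjects onto this object. Forming the fiber product gives an epimorphism $T'\to T$ and a $T'$-function $x$ on $\sM$
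with $\partial_1x=y$ and $\partial_2x=z$. These are the equations~(\ref{eq:design}) for subspaces of dimension $d$.
Hence $x$ extends the pullback of $\eta$ to a design of order $d$.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $\bV$ be $2d$-close to $V$, and let $A\xrightarrow fB\xrightarrow gC$ be morphisms in $\cK^{\leq d}$, where $\tau=q^t=q^n$. Then
$$\ker\Phi_\bV(g)\subset\im\Phi_\bV(f)\qquad\text{if and only if}\qquad\ker\Phi_V(g)\subset\im\Phi_V(f).$$
\end{corollary}

\begin{proof}
We regard $\Phi_V$ as a functor to $k$-vector spaces. Take a design $(T,\eta)$ of order $2d$. For $a\leq2d$ define a $T$-function
$\eta_a$ on $V^a\times\bV^a$ as follows. Its value at $(v,v')$ is $\eta(\gamma)$ if the pairs $(v_i,v'_i)$ span a match $\gamma$, and
is zero otherwise. We view $\eta_a$ as a morphism $T\otimes_k\Phi_V[a]\to\Phi_\bV[a]$.

These morphisms are natural on $\cK^{\leq2d}$. Indeed, a relation $L$ is the fiber product of its two projections over a common
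quotient of them. So it is a composite, inside $\cK^{\leq2d}$, of pullbacks and pushforwards along linear injections and
surjections. It is thus enough to consider automorphisms of $\F^a$, the inclusion $\F^{a-1}\to\F^a$ and the projection
$\F^a\to\F^{a-1}$. The first two cases are clear. The third requires that summing $\eta_a$ over $v_a$, or integrating it over
$v'_a$, gives $\eta_{a-1}$. If the last coordinate that is held fixed lies in the span of the preceding ones, at most one term
contributes and the identity is clear. Otherwise it is~(\ref{eq:design}).

Let $Z=B\otimes B^*$ and let $u:\one\to Z$ be the coevaluation. Put
$$\theta=(f\otimes1,\ 1\otimes g^*):(A\otimes B^*)\oplus(B\otimes C^*)\to Z.$$
These morphisms lie in $\cK^{\leq2d}$. For either of our functors $\Phi$, the cokernel of $\Phi(\theta)$ is
$\coker\Phi(f)\otimes(\ker\Phi(g))^*$, and $\Phi(u)$ induces the canonical map $\ker\Phi(g)\to\coker\Phi(f)$. So the condition to be
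compared is $\im\Phi(u)\subset\im\Phi(\theta)$.

If it holds for $V$, write $\Phi_V(u)(1)=\Phi_V(\theta)(h)$. Naturality gives
$\Phi_\bV(u)\circ\eta(0)=\Phi_\bV(\theta)\circ\eta(h)$. As $\eta(0)$ is an epimorphism, the condition holds for $\bV$.
If it fails for $V$, there is $\xi\in\Phi_V(Z^*)$ with $\Phi_V(\theta^*)\xi=0$ and $\Phi_V(u^*)\xi=1$. Then $\eta(\xi)$ is killed by
$\Phi_\bV(\theta^*)$, while $\Phi_\bV(u^*)\circ\eta(\xi)=\eta(0)\neq0$. So the condition fails for $\bV$.
\end{proof}

\subsection{Periodicity and the universal property}\label{subsec:universal}

We now combine Corollaries~\ref{cor:double} and~\ref{cor:compare}. The first presents $\cR_d(n)$ as a quotient of a free abelian
category, and the second shows that the kernel is periodic in $n$.

\begin{theorem}\label{thm:periodic}
Let $ep^a>2d$. If $n,n'\geq4d$ and $n\equiv n'$ modulo $ep^a$, then there is an equivalence $\cR_d(n)\simeq\cR_d(n')$ that commutes,
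up to isomorphism, with the functors from $\cK^{\leq d}$.
\end{theorem}

\begin{proof}
Let $V=\F^n$ and let $\cS_{d,n}$ be the kernel of the exact extension of $\Phi_V$ to $\Ab(\cK^{\leq d})$. The quotient
$\Ab(\cK^{\leq d})/\cS_{d,n}$ has a faithful exact functor $\omega$ to finite $\F_p$-vector spaces, and its objects are
subquotients of sums of copies of $[d]$. By~\cite[Lemma 2.13]{DM}, $\omega$ identifies it with the category of finite
$\End(\omega)$-modules. By Section~\ref{subsec:knop}, $\End(\omega)$ can be computed on $\cK^{\leq d}$. Since $\Phi_V$ is full,
Corollary~\ref{cor:double} shows that it is the image of $\F_pG_n$ in $\End(\F_p[V^d])$. The finite modules over this image are
exactly the objects of $\cR_d(n)$. Thus $\Phi_V$ induces an equivalence
\begin{equation}\label{eq:quotient}
\Ab(\cK^{\leq d})/\cS_{d,n}\simeq\cR_d(n).
\end{equation}
Finally $\cS_{d,n}=\cS_{d,n'}$ by Corollary~\ref{cor:compare}.
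\end{proof}

\begin{theorem}\label{thm:main}
Let $t\in\Zpq$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Rep(GL_t(\F_q))$ is pre-Tannakian over $\F_p$. Up to a tensor equivalence that preserves $\bV_t$, it is independent of the
sequence $(n_i)$ and of the ultrafilter.
\item Let $\cT$ be pre-Tannakian over $k$. Then $\Psi\mapsto\Psi(\bV_t)$ is an equivalence from the groupoid of exact tensor functors
$\Rep(GL_t(\F_q))\to\cT$ to the groupoid of infinite \'etale $\F_q$-spaces of dimension $t$ in $\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cU=\Rep(GL_t(\F_q))$ and $\tau=q^t$. Let $\cU_d\subset\cU$ be the full subcategory of subquotients of sums of copies of
$\cC(\bV_t^d)$, so that $\cU$ is the increasing union of the $\cU_d$. The functors $\Phi_{\F^{n_i}}$ give a tensor functor
$\cK\to\cU$. Let $\cS_t$ be the kernel of its exact extension to $\Ab(\cK)$.

\medskip

{\it Step 1.} Fix $d$ and $ep^a>2d$. By the preceding proof, $\cS_{d,n}$ is the same for all $n\geq4d$ congruent to $t$ modulo
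$ep^a$. Almost all $n_i$ are of this kind. Hence a pair of morphisms of $\cK^{\leq d}$ is in $\cS_t$ exactly when it is in this
$\cS_{d,n}$, and so $\cS_t$ depends only on $t$. Moreover almost all the categories $\cR_d(n_i)$ are identified
by~(\ref{eq:quotient}) with one category $\cR=\Ab(\cK^{\leq d})/\cS_{d,n}$. Thus $\cU_d$ consists of the subquotients of constant
sequences in an ultrapower of $\cR$. In $\cR$ all Hom sets are finite and every object has finitely many subobjects.
As an ultrapower of a finite set is that set, we get $\cR\simeq\cU_d$.

The induced functor
\begin{equation}\label{eq:presentation}
\Ab(\cK)/\cS_t\longrightarrow\cU
\end{equation}
is exact and faithful. Each equivalence $\cR\simeq\cU_d$ factors through it, so it is also full and essentially surjective.
In particular $\cU$ is pre-Tannakian.

\medskip

{\it Step 2.} By~(\ref{eq:presentation}), restriction to $\cK$ is a fully faithful operation on exact functors from $\cU$ to any
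abelian category. Its essential image consists of the additive functors whose extensions kill $\cS_t$. Let $\Phi$ be such a functor
which is also a tensor functor to a rigid abelian tensor category, and let $\Psi$ be its extension to $\cU$. The bifunctors
$\Psi(X)\otimes\Psi(Y)$ and $\Psi(X\otimes Y)$ are exact in each variable. So the given isomorphism between them on $\cK\times\cK$
extends uniquely, one variable at a time. The coherence diagrams commute by uniqueness. Hence $\Psi$ is a tensor functor, and for
the same reason tensor isomorphisms extend uniquely. Taking for $\Phi$ the functor to a second ultraproduct with the same $t$
proves (a).

\medskip

{\it Step 3.} Let $\Psi:\cU\to\cT$ be an exact tensor functor. Then $\bV=\Psi(\bV_t)$ is an \'etale $\F$-space. The algebra
$\cC(\Inj(\F^j,\bV))$ is cut out of $\cC(\bV^j)$ by an idempotent that comes from $\cK$, and $\cC(\Gr_j(\bV))$ is its algebra of
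$G_j$-invariants. So $\Psi$ preserves Grassmannians. It also preserves categorical dimensions, and it is faithful because $\one$ is
simple. Therefore $\bV$ is infinite of dimension $t$.

The morphisms of $\cK$ are generated by pullbacks along linear maps and their transposes for the trace forms. So
$\Psi|_{\cK}\simeq\Phi_\bV$, and tensor isomorphisms $\Phi_\bV\simeq\Phi_{\bV'}$ are the same as isomorphisms of \'etale $\F$-spaces.
By Step 2 the functor in (b) is fully faithful.

Finally let $\bV$ be any infinite \'etale $\F$-space of dimension $t$ in $\cT$. For each $d$ it is $2d$-close to almost all of the
$\F^{n_i}$. By Corollary~\ref{cor:compare} the extension of $\Phi_\bV$ kills $\cS_t$. Step 2 now gives an exact tensor functor
$\cU\to\cT$ that takes $\bV_t$ to $\bV$.
\end{proof}

\begin{remark}
The hypothesis $p\nmid q$ cannot be dropped. If $q=p$, then $\gb nj\equiv1$ for all $j\leq n$, so the Grassmannians retain no
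information about $n$. But the cokernel of the map $\F_p[V^2]\to\F_p[V]$ given by $(v,w)\mapsto[v+w]-[v]-[w]$ is $V$ itself.
Its categorical dimension is $n$ modulo $p$, and this is preserved by exact tensor functors.
\end{remark}

\subsection{An application to semisimple categories}\label{subsec:semisimple}

We apply Theorem~\ref{thm:main} to an \'etale space constructed without ultraproducts. The group below is a variant of the
Borel type groups in the quantum Delannoy categories of Kriz~\cite{Kriz}. We keep track of leading coefficients, so that
$q-1$ need not be inverted.

\begin{corollary}\label{cor:semisimple}
For every $t\in\Z$ there is an exact tensor functor from $\Rep(GL_t(\F_q))$ to a semisimple pre-Tannakian category over $k$.
\end{corollary}

\begin{proof}
Let $\bV$ be the $\F$-space with basis $(x_r)_{r\in\mathbb Q}$. The index of a nonzero vector is the least $r$ that occurs in it, and
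the vector is monic if the corresponding coefficient is $1$. Let $H$ be the group of linear automorphisms that take each $x_r$ to a
monic vector of index $\sigma(r)$, for some increasing bijection $\sigma$ of $\mathbb Q$. Any $j$ monic vectors with increasing
indices are the images of $x_1,\ldots,x_j$ under an element of $H$. So they form a single orbit $O_j$, and $H$ is oligomorphic.

We work with the class of pointwise stabilizers $H_A$ of finite subspaces. For $A\subset A'$ put
$\mu(H_A/H_{A'})=(-1/q)^{\dim A'/A}$. This is multiplicative in towers. To obtain a measure in the sense of~\cite{HS1}, we must check
that the value on an $H_A$-orbit is the sum of the values on the $H_B$-orbits into which it splits, for $B\supset A$.
By multiplicativity it suffices to treat $\dim A'/A=\dim B/A=1$. The $H_A$-orbit then consists of all monic vectors whose index lies
in a given gap between the indices of vectors of $A$. Write $B=A+\F y$ with $y$ monic of a new index $r$. If $r$ lies in another gap,
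the orbit does not split. Otherwise let $j$ be the number of indices of $A$ that exceed $r$. The vectors of index less than $r$ and
those of index greater than $r$ form two orbits. Those of index $r$ comprise $q^j$ fixed points and
$(q-1)(1+q+\cdots+q^j)=q^{j+1}-1$ further orbits, each of value $-1/q$. The total is
$$q^j-\frac{2+(q^{j+1}-1)}{q}=-\frac1q,$$
as required.

So $\mu$ is a measure with values in $\F_p$ that is nonzero on every orbit. By~\cite[Theorem 13.2]{HS1}, the category of permutation
objects for such a measure lies in a semisimple pre-Tannakian category. In it, $\bV$ is an infinite \'etale $\F$-space.
We have $\Gr_j(\bV)=O_j/U_j$, and hence
$$\mu(\Gr_j(\bV))=(-1)^jq^{-j(j+1)/2}=\gb{-1}j.$$
Thus $\bV$ has dimension $-1$. By Lemma~\ref{lm:dimension}, the space $\bV\oplus\F^s$ has dimension $s-1$. If $\dim A=s$, then
$\bV/A$ has dimension $-1-s$ in the category attached to $H_A$, which is semisimple for the same reason.
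Now apply Theorem~\ref{thm:main}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adelman} M. Adelman, Abelian categories over additive ones, {\it J. Pure Appl. Algebra} 3 (1973).

\bibitem{Ajtai} M. Ajtai, Symmetric systems of linear equations modulo $p$, ECCC Report TR94-015 (1994).

\bibitem{ABW} K. Akin, D. Buchsbaum and J. Weyman, Schur functors and Schur complexes, {\it Adv. Math.} 44 (1982).

\bibitem{BVK} L. Barbieri-Viale and B. Kahn, A universal rigid abelian tensor category, {\it Doc. Math.} 27 (2022).

\bibitem{BR} P. Beame and S. Riis, More on the relative strength of counting principles, in {\it Proof Complexity and Feasible
Arithmetics}, DIMACS Series 39, Amer. Math. Soc., 1998.

\bibitem{BDM} C. Bowman, S. Doty and S. Martin, Integral Schur--Weyl duality for partition algebras, {\it Algebr. Comb.} 5 (2022).

\bibitem{BDK} J. Brundan, R. Dipper and A. Kleshchev, Quantum linear groups and representations of $GL_n(\F_q)$,
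{\it Mem. Amer. Math. Soc.} 149 (2001), no. 706.

\bibitem{Cou} K. Coulembier, Homological kernel of monoidal functors, {\it Selecta Math.} 29 (2023).

\bibitem{Del} P. Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel,
in {\it Algebraic Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007.

\bibitem{DM} P. Deligne and J. Milne, Tannakian categories, in {\it Lecture Notes in Math.} 900, Springer, 1982.

\bibitem{EAH} I. Entova-Aizenbud and T. Heidersdorf, Deligne categories and representations of the finite general linear group,
part 1: universal property, arXiv:2208.00241.

\bibitem{FM} J. Flake and P. Mader, Abelian envelopes and quantum groups in Knop's interpolation categories, arXiv:2611.33152.

\bibitem{GHS} K. Ganapathy, N. Harman and A. Snowden, Deligne's interpolation category in positive characteristic, arXiv:2612.26935.

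\bibitem{Har} N. Harman, Stability and periodicity in the modular representation theory of symmetric groups, arXiv:1509.06414.

\bibitem{HH} N. Harman and S. Hopkins, Quantum integer-valued polynomials, {\it J. Algebraic Combin.} 45 (2017).

\bibitem{HS1} N. Harman and A. Snowden, Oligomorphic groups and tensor categories, arXiv:2204.04526.

\bibitem{HS2} N. Harman and A. Snowden, Discrete pre-Tannakian categories, arXiv:2304.05375.

\bibitem{Helm} D. Helm, Curtis homomorphisms and the integral Bernstein center for $GL_n$, {\it Algebra Number Theory} 14 (2020).

\bibitem{HL} R. Howlett and G. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups,
{\it J. Algebra} 165 (1994).

\bibitem{Knop} F. Knop, Tensor envelopes of regular categories, {\it Adv. Math.} 214 (2007).

\bibitem{Kriz} S. Kriz, Quantum Delannoy categories, preprint, 2023.

\bibitem{LS} T.-J. Li and J. Shotton, On endomorphism algebras of Gelfand--Graev representations II,
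{\it Bull. Lond. Math. Soc.} 55 (2023).

\bibitem{Nag} R. Nagpal, VI-modules in nondescribing characteristic, part I, {\it Algebra Number Theory} 13 (2019).

\bibitem{Zel} A. Zelevinsky, {\it Representations of Finite Classical Groups}, Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

\end{document}
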